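# Empirical Bayes Dirichlet process mixtures are robust: oracle inequalities for all base measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a finite sample Hellinger oracle inequality for the ordinary posterior of a Dirichlet process mixture whose kernels form a Vapnik–Chervonenkis class. It holds simultaneously for all base measures, hence for every empirical Bayes procedure, and for all samples in which an adversary has altered $m$ observations. The true density is arbitrary and no Kullback–Leibler condition is used. The only price of a data-driven prior is a term proportional to the posterior mean number of clusters, which we bound for large, infinite-dimensional classes of base measures. We give two applications to Gaussian mixtures. On the line, one empirical Bayes posterior competes, up to logarithmic factors, with the best piecewise polynomial approximation of every density. No deterministic base measure does so. In any dimension, the usual conjugate posterior has asymptotic squared Hellinger loss at most $4\varepsilon$ when a proportion $\varepsilon$ of the data is corrupted.

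**Short title.** Robust empirical Bayes Dirichlet mixtures.

## 1 Introduction

The base measure of a Dirichlet process mixture is seldom chosen before the data are seen. Given kernels $(f_\theta)_{\theta\in\Theta}$, the model of Lo (1984) and Escobar and West (1995) describes the sampling density as
$$p_F=\int f_\theta\,dF(\theta),\qquad F\sim \mathrm{DP}(\nu).$$
In practice $\nu$ is centred and scaled with sample statistics, in the manner of Richardson and Green (1997), or is estimated nonparametrically, as in McAuliffe et al. (2006). One would like to know how much freedom can be taken in this choice, and whether the answer survives when the data do not follow the model exactly.

Consistency of empirical Bayes posteriors was studied by Petrone et al. (2014). Donnet et al. (2018) obtained concentration rates for a finite-dimensional hyperparameter, by constructing maps that carry one prior of the family onto another and controlling the likelihood along these maps. Rousseau and Szabó (2017) and Zhang and Gao (2020) treated the maximizer of the marginal likelihood. These works follow Ghosal et al. (2000) in requiring prior mass on neighbourhoods of Kullback–Leibler type. For Gaussian mixtures this leads to conditions on the tails and the logarithmic derivatives of the true density; see Shen et al. (2013), Canale and De Blasi (2017) and, for weaker tail conditions, Naulet and Rousseau (2016). Under misspecification, Kleijn and van der Vaart (2006) also work with the Kullback–Leibler divergence, which an arbitrarily small contamination can make infinite.

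For general priors this fragility is real, since one outlier can ruin a posterior. It has motivated replacements for Bayes' formula, such as the coarsened posterior of Miller and Dunson (2019) and the $\rho$-posterior of Baraud and Birgé (2020). The latter satisfies oracle inequalities involving only the Hellinger distance but is hard to compute; see Khribch and Alquier (2026) and Baraud and Romon (2026) for recent alternatives. For mixtures, robust bounds have been proved for $\rho$-estimators by Lecestre (2023) and for minimum distance estimators by Jung and Gao (2026).

In this paper we show that, for Dirichlet process mixtures, data dependence of the prior and contamination of the sample can be handled together, with Bayes' formula unchanged. On every data set and for every base measure, a posterior draw nearly wins a robust test against each finite mixture whose components are charged by the base measure. This fact is deterministic, so it does not matter how the prior or the data were produced.

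In Section 2 we derive from it a general oracle inequality and a bound on the number of clusters. To our knowledge, these are the first Hellinger oracle inequalities under adversarial contamination for the unmodified posterior of a Dirichlet process mixture, even with a fixed base measure. Section 3 treats univariate Gaussian mixtures with a nonparametric empirical Bayes base measure. Section 4 treats the conjugate multivariate model under a fixed proportion of outliers. Most proofs are given in Section 5 and the Appendix. We have not tried to optimize logarithmic factors.

**Notations and context.** The sample space and $\Theta$ are Polish, densities are relative to a fixed $\sigma$-finite measure, and $(\theta,x)\mapsto f_\theta(x)$ is measurable. We assume throughout that the subgraphs $\{(x,t):t<f_\theta(x)\}$ form a Vapnik–Chervonenkis (VC) class of dimension at most $V$, with $V\ge1$. Finite-dimensional exponential families and uniform densities on intervals are examples. For all Gaussian densities on $\mathbb R^d$ one can take $V=(d+1)(d+2)/2$.

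Let $X=(X_1,\dots,X_n)$, $n\ge3$, be i.i.d. with density $p_0$, and write $P_0g=\int gp_0$ and $h^2(p,q)=\int(\sqrt p-\sqrt q)^2$. Let $\mathcal Y_m$ be the set of vectors $Y$ that differ from $X$ in at most $m$ coordinates. The statistician sees $Y$ and uses the model
$$F\sim\mathrm{DP}(\nu),\qquad \theta_i\mid F\sim F,\qquad Y_i\mid\theta_i\sim f_{\theta_i},$$
where $\nu$ is a measure of mass $\alpha\in(0,\infty)$. We only consider pairs $(\nu,Y)$ with positive and finite marginal likelihood, and write $\mathbb E_\nu[\cdot\mid Y]$ for the posterior expectation. With $K$ the number of distinct values among $\theta_1,\dots,\theta_n$, we set
$$\mathcal L(\nu,Y)=\mathbb E_\nu[h^2(p_F,p_0)\mid Y],\qquad \bar K(\nu,Y)=\mathbb E_\nu[K\mid Y].$$
The constants $C,c>0$ may change from line to line and are absolute unless otherwise stated.

## 2 General results on posterior concentration for data-dependent base measures

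For $\tau\in\Theta$, let $U(\tau)=\{\theta:h^2(f_\theta,f_\tau)\le1/n\}$. The cost under $\nu$ of a finite mixture $q=\sum_{j=1}^kw_jf_{\tau_j}$ is
$$c_\nu(q)=\alpha+Vk\log n+\sum_{j=1}^k\log_+\frac1{\nu(U(\tau_j))}.$$
It is of order $k\log n$ when $\alpha$ is bounded and the sets $U(\tau_j)$ have polynomial mass.

**Theorem 1.** *For every density $p_0$, the following holds with probability at least $1-2n^{-2}$. For all base measures $\nu$, all $m\ge0$, all $Y\in\mathcal Y_m$ and all finite mixtures $q$,*
$$\mathcal L(\nu,Y)\le\frac{5m}n+C\left\{h^2(q,p_0)+\frac{c_\nu(q)+V\bar K(\nu,Y)\log n}{n}\right\}.\tag{2.1}$$

The event in Theorem 1 depends on $X$ alone. We may therefore take for $\nu$ any function of the data, and the adversary may know both $X$ and this function. The quantity $\bar K$ can be read off the output of a sampler. Thus an empirical Bayes procedure can overfit only by creating many clusters, and this is visible to the user.

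The order $m/n$ cannot be improved in general. If $f,g_1,g_2$ have disjoint supports, samples from $(1-\varepsilon)f+\varepsilon g_1$ and $(1-\varepsilon)f+\varepsilon g_2$ can be coupled to differ in about $\varepsilon n$ coordinates, while the squared distance between these densities is $2\varepsilon$. Nor can $\bar K$ be dropped. Moving half the mass of $\nu$ onto extremely narrow Gaussian kernels centred at the observations increases $c_\nu(q)$ by at most $k\log 2$, but puts each observation in its own spike.

We next bound $\bar K$ in advance. Fix $R\ge1$ and a deterministic list of at most $n^R$ measures on $\Theta$, each of mass at most $R$. We consider two alternative assumptions.

**[A1]** There is a measure $\bar\nu$ in the list such that $\nu\le\bar\nu$.

**[A2]** For some $A\ge0$, we have $\alpha\le n^{-40V(A+3)}$ and, for all but at most $m$ indices $i$, $f_\theta(X_i)\le n^Ap_0(X_i)$ for $\nu$-almost every $\theta$.

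**Theorem 2.** *For every density $p_0$, the following holds with probability at least $1-3n^{-2}$. For all $m\ge0$, all $Y\in\mathcal Y_m$, all $\nu$ satisfying [A1] or [A2] and all finite mixtures $q$, the quantity*
$$M=nh^2(q,p_0)+m+R+c_\nu(q)$$
*satisfies*
$$\bar K(\nu,Y)\le\frac{CVM\log n}{\log(eM/R)},\qquad \mathcal L(\nu,Y)\le\frac{CV^2(\log n)^2}{\log(eM/R)}\cdot\frac Mn.\tag{2.2}$$

Suppose for instance that the selected measure $\hat\nu$ also gives mass at least $n^{-B}$ to $U(\tau)$ for all $\tau$ in a set $\Theta_n$. Let $\mathcal M_k$ be the set of mixtures of $k$ kernels indexed by $\Theta_n$. Then, with $C$ depending on $B$ and $V$,
$$\mathcal L(\hat\nu,Y)\le C(\log n)^2\inf_{k\ge1}\left\{h^2(p_0,\mathcal M_k)+\frac{k\log n+m+R}n\right\}.$$

Assumption [A1] covers the usual parametric choices with bounded $R$. For example, each Gaussian distribution with mean in $[-n^B,n^B]$ and standard deviation in $[n^{-B},n^B]$ is dominated by a constant multiple of one of polynomially many Gaussian distributions. But [A1] asks for no parametrization at all. It covers any estimator of the base density that lies below a fixed function of integral $R$, such as a kernel estimator with bandwidth of order $R^{-1/D}$ on a bounded subset of $\mathbb R^D$. Assumption [A2] goes further: if the concentration parameter is a sufficiently large negative power of $n$, every base distribution without extreme spikes is safe. Small concentration parameters were used for a different purpose by Ohn and Lin (2023).

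**Remark 1.** Our results concern models in which all kernel parameters are mixed over. In the location mixtures of Donnet et al. (2018), the kernels share a scale $\sigma$ with an inverse gamma prior. Theorem 1 then applies conditionally on $\sigma$, but does not control $\sigma$. With a fixed Gaussian base measure that model is in fact not robust. As $Y_1\to\infty$, bounded values of $\sigma$ contribute $O(e^{-cY_1^2})$ to the marginal likelihood, whereas $\sigma\in[Y_1,2Y_1]$ contributes a negative power of $Y_1$. So one outlier sends $\sigma$ to infinity.

The proof of Theorem 1 uses the function
$$\psi(a,b)=\frac{b-a}{b+a},\quad a,b\ge0,\qquad\psi(0,0)=0.$$
It takes values in $[-1,1]$, is non-increasing in $a$ and non-decreasing in $b$, and satisfies
$$|\psi(a,b)-\psi(a',b')|\le\frac{2\max(|a-a'|,|b-b'|)}{a+b}.\tag{2.3}$$
The statistic $\sum_i\psi(p,q)(Y_i)$ is the robust test of Suresh (2021), a close relative of the one defining $\rho$-estimators. The key step is the following inequality, which involves no sampling assumption.

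**Proposition 1.** *Let $k\le n$, let $w$ be a probability vector and put $q_\vartheta=\sum_{j=1}^kw_jf_{\vartheta_j}$. For every $\nu$ and every $Y$,*
$$\int_{\Theta^k}\mathbb E_\nu\Big[\exp\Big\{\sum_{i=1}^n\psi(p_F,q_\vartheta)(Y_i)\Big\}\Bigm|Y\Big]\,\nu^{\otimes k}(d\vartheta)\le4\cdot3^\alpha n^{2k}.$$

This is a posterior analogue of the comparison of a maximum likelihood estimator with a midpoint in a convex model. See van de Geer (1993), and Baraud and Birgé (2018) for the link with $\rho$-estimation.

**Proof.** Let $W_1,\dots,W_k$ be the first $k$ stick-breaking weights with independent $\mathrm{Beta}(1,\alpha)$ proportions, and let $W_0=1-\sum_{j\ge1}W_j$. Let the $\vartheta_j$ be i.i.d. from $\nu/\alpha$, with $W$, $\vartheta$ and $F$ independent. If $F\sim\mathrm{DP}(\nu)$, then $F'=W_0F+\sum_jW_j\delta_{\vartheta_j}$ has the same law (Sethuraman, 1994). Bayes' formula therefore gives
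$$\mathbb E_\nu\Big[\mathbb E_{W,\vartheta}\prod_{i=1}^n\frac{p_{F'}(Y_i)}{p_F(Y_i)}\Bigm|Y\Big]\le1.\tag{2.4}$$

The density of $(W_1,\dots,W_k)$ is at least $\alpha^kW_0^{\alpha-1}$. Consider the set where $W_0\ge(1-1/n)/2$ and $W_j\ge(1-1/n)w_j/2$ for all $j\geq 1$. It has volume $n^{-k}/k!$, and $W_0\ge1/3$ on it. Its probability is thus at least $\alpha^k3^{-\alpha}n^{-2k}$. On this set, since $\log y\ge1-1/y$, the product in (2.4) is at least
$$\Big(1-\frac1n\Big)^n\prod_i\frac{p_F+q_\vartheta}{2p_F}(Y_i)\ge\frac14\exp\Big\{\sum_i\psi(p_F,q_\vartheta)(Y_i)\Big\}.$$
Inserting these bounds in (2.4) gives the result. $\square$

We call $\sum_{j=1}^Jw_jf_{\theta_j}$ a *$J$-term combination* when $w_j\ge0$ and $\sum_jw_j\le1$. For such a function $p$, let $H(p)=2-2\int\sqrt{pp_0}$, which equals $h^2(p,p_0)$ when $p$ is a density. The next result is proved in Section 5.1.

**Proposition 2.** *With probability at least $1-2n^{-2}$, for all $J\le n$, all $J$-term combinations $p,q$ with $\int q=1$, and all $\eta\in(0,1)$,*
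$$\sum_{i=1}^n\psi(p,q)(X_i)\ge\frac{1-\eta}2\,nH(p)-\frac C\eta\big\{nh^2(q,p_0)+VJ\log n\big\}.$$

**Proof of Theorem 1.** We work on the event of Proposition 2, and may assume that $k\le n$ and $c_\nu(q)<\infty$. Draw $(F,\theta_1,\dots,\theta_n)$ from the posterior. Independently, draw each $\vartheta_j$ from $\nu$ conditioned on $U(\tau_j)$. Let $\mathbb E$ denote expectation over these draws. By convexity, $h^2(q_\vartheta,q)\le1/n$. By Proposition 1 and Jensen's inequality,
$$\mathbb E\sum_i\psi(p_F,q_\vartheta)(Y_i)\le Cc_\nu(q).\tag{2.5}$$

Let $p$ be the part of $p_F$ carried by the $K$ occupied atoms of $F$, and let $\Delta=\sum_i(1-p/p_F)(Y_i)$. We claim that $\mathbb E\Delta\le\bar K$. Given $F$, the $\theta_i$ are independent, and $\theta_i$ equals the atom $a$ with probability $\pi_{ia}=F\{a\}f_a(Y_i)/p_F(Y_i)$. Put $e_a=\sum_i\pi_{ia}$. The atom $a$ is unoccupied with probability $z_a\le e^{-e_a}$, so that
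$$\mathbb E[\Delta\mid F]=\sum_ae_az_a\le\sum_az_a\log(1/z_a)\le\sum_a(1-z_a)=\mathbb E[K\mid F].$$

By (2.3) and the definition of $\mathcal Y_m$,
$$\sum_i\psi(p_F,q_\vartheta)(Y_i)\ge\sum_i\psi(p,q_\vartheta)(X_i)-2m-2\Delta.$$
Apply Proposition 2 with $J=\max(K,k)$ and $\eta=1/5$, and note that $H(p)\ge h^2(p_F,p_0)$ because $p\le p_F$. Taking expectations and using (2.5) yields (2.1). $\square$

## 3 Adaptive rates for empirical Bayes mixtures of univariate Gaussian densities

Let $f_\theta$, $\theta=(\mu,\sigma)$, be the $\mathrm N(\mu,\sigma^2)$ density. For $y<y'$ and $\delta=y'-y$, let $G_{y,y'}$ be the uniform distribution on
$$\big\{(\mu,\sigma):\ |\mu-(y+y')/2|\le n\delta,\quad n^{-3}\delta\le\sigma\le n\delta\big\}.$$
Let $\hat G$ be the average of $G_{Y_i,Y_j}$ over all pairs with $Y_i<Y_j$. (If there is no such pair, any choice will do.) We set
$$\hat\nu=n^{-a}\hat G.\tag{3.1}$$
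Locating components through sample points is an idea borrowed from the compression schemes of Ashtiani et al. (2020). The procedure is affine equivariant, and it uses the whole sample in both the prior and the likelihood.

Let $\mathcal S_{k,r}$ be the set of densities that are polynomials of degree at most $r$ on each of at most $k$ disjoint bounded intervals and vanish elsewhere. The positions and lengths of the intervals are unrestricted.

**Theorem 3.** *There is an absolute constant $a_0$ such that, for $a\ge a_0$ and every integer $r\ge0$, the following holds with $C=C(a,r)$. For every density $p_0$ on $\mathbb R$, with probability at least $1-Cn^{-2}$, for all $m\ge0$ and $Y\in\mathcal Y_m$,*
$$\mathcal L(\hat\nu,Y)\le C(\log n)^2\inf_{k\ge1}\left\{h^2(p_0,\mathcal S_{k,r})+\frac{k(\log n)^5+m}n\right\}.$$

The procedure does not depend on $r$, and the constant does not depend on $p_0$. The value of $a_0$ given by the proof is large and is not meant as practical advice.

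Suppose that $\sqrt{p_0}$ lies in a ball of the Besov space $B^\beta_{s,\infty}$ on a bounded interval, with $\beta>(1/s-1/2)_+$. It is then within $O(k^{-\beta})$ in $\mathbb L_2$ of a piecewise polynomial with $k$ pieces (DeVore, 1998). Squaring and normalizing gives $h(p_0,\mathcal S_{k,r})=O(k^{-\beta})$ for $r\ge2\beta$. Up to logarithmic factors, the posterior therefore concentrates at the minimax rate $n^{-\beta/(2\beta+1)}$, and still does so after $n^{1/(2\beta+1)}$ observations are altered. The density may vanish, jump or have inhomogeneous smoothness. Likewise one obtains $n^{-1/3}$ for bounded monotone densities on a bounded interval, and $n^{-1/2}$ for piecewise polynomial densities.

Dependence of the base measure on the data is necessary for such a uniform statement, even on $\mathcal S_{1,0}$.

**Proposition 3.** *Let $p_0$ be uniform on $[0,s]$. There is an absolute $c>0$ such that, for every $n$ and every deterministic $\nu$, $\liminf_{s\to0}\mathbb E_{p_0}\mathcal L(\nu,X)\ge c$.*

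## 4 Application to multivariate Gaussian mixtures under contamination

Because of its logarithmic factors, (2.2) is uninformative when $m$ is proportional to $n$. For the standard conjugate model the method also covers this case. Let $f_\theta$, $\theta=(\mu,\Sigma)$, be the Gaussian density on $\mathbb R^d$, and let $\nu_\gamma$ be $\alpha$ times the law defined by
$$\Sigma\sim\mathrm{IW}(\Psi,\kappa),\qquad\mu\mid\Sigma\sim\mathrm N(\xi,\Sigma/\lambda).$$
The hyperparameter $\gamma=(\alpha,\xi,\lambda,\kappa,\Psi)$ ranges over a compact set $\Gamma$ on which $\alpha,\lambda>0$, $\kappa>d-1$ and $\Psi$ is positive definite.

**Theorem 4.** *For every density $p_0$ on $\mathbb R^d$ and every $\varepsilon\in(0,1)$, almost surely,*
$$\limsup_{n\to\infty}\ \sup_{\gamma\in\Gamma}\ \sup_{Y\in\mathcal Y_{\varepsilon n}}\mathcal L(\nu_\gamma,Y)\le4\varepsilon.$$

The constant does not depend on the dimension, and the order $\varepsilon$ is optimal by the example following Theorem 1. The model contains no special component for outliers, and $\varepsilon$ need not be known.

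## 5 Proofs

### 5.1 Proof of Proposition 2

Ratios to $p_0$ are considered on $\{p_0>0\}$. We first replace the kernels by finitely many deterministic functions, except at a bounded number of sample points.

**Lemma 1.** *There are a set $\mathcal G$ of at most $n^{10V}$ functions $r$, with $0\le r\le n^2$ and $P_0r\le1$, and a measurable map $\theta\mapsto r_\theta\in\mathcal G$, such that the sets*
$$D_\theta=\{|f_\theta/p_0-r_\theta|>n^{-2}\}$$
*satisfy $P_0(D_\theta)\le3n^{-2}$. Moreover, with probability at least $1-n^{-2}$, $\#\{i:X_i\in D_\theta\}\le40V$ for all $\theta$.*

**Proof.** The subgraphs of the functions $t_\theta=\min(f_\theta/p_0,n^2)$ have VC dimension at most $V$. By Haussler (1995), a class of $[0,1]$-valued functions with this property has $\mathbb L_1(P_0)$ packing number at most $e(V+1)(2e/\delta)^V$ at distance $\delta$. Hence $\{t_\theta\}$ contains an $n^{-4}$-net $\mathcal G$ of size at most $n^{10V}$. Let $r_\theta$ be the first element of $\mathcal G$ within $n^{-4}$ of $t_\theta$. By Markov's inequality, the sets $\{f_\theta/p_0>r_\theta+n^{-2}\}$ and $\{f_\theta/p_0<r_\theta-n^{-2}\}$ have probabilities at most $2n^{-2}$ and $n^{-2}$.

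Grouping these sets by sign and by the value of $r_\theta$ gives $2|\mathcal G|$ classes of VC dimension at most $V$. We use the classical ghost sample argument on each class, with $b=20V$. Extend the sample to $n^3$ points. If a set of the class contains at least $b$ of the first $n$ points, then with conditional probability at least $1/2$ it contains at most $5n$ points in all. By Sauer's lemma the class has at most $n^{4V}$ traces on the extended sample. By exchangeability, a trace of size at most $5n$ contains at least $b$ of the first $n$ points with probability at most $\binom nb(5/n^2)^b\le n^{-b}$. The total probability is at most $4n^{14V-b}\le n^{-2}$. $\square$

Let $p=\sum_jw_jf_{\theta_j}$ be a $J$-term combination with $J\le n$. Round each $w_j$ down to a multiple $\tilde w_j$ of $n^{-5}$, and put
$$r_p=\sum_j\tilde w_jr_{\theta_j},\qquad p^+=r_p+2n^{-2},\qquad p^-=(r_p-2n^{-2})_+.$$
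There are at most $n^{16VJ}$ possible functions $r_p$. Outside $D_p=\bigcup_jD_{\theta_j}$, a set of probability at most $3/n$,
$$p/p_0-4n^{-2}\le p^-\le p/p_0\le p^+\le p/p_0+4n^{-2}.\tag{5.1}$$
Let $\chi(v)$ be $\log v$ truncated to $[-\log4,\log4]$. By Bernstein's inequality and a union bound, with probability at least $1-n^{-2}$,
$$\Big|\sum_i\varphi(X_i)-nP_0\varphi\Big|\le C\sqrt{nP_0\varphi^2\cdot VJ\log n}+CVJ\log n\tag{5.2}$$
for all $J\le n$ and all $\varphi$ of the form $\psi(p^+,q^-)$, $\chi(q^-)$ or $1\{q^-<1/4\}$, where $p,q$ are $J$-term combinations. Let $\Omega$ be the intersection of this event with that of Lemma 1. We prove the proposition on $\Omega$.

For $s,t\ge0$ we have
$$\psi(s^2,t^2)\ge(1-s)+(t-1)-C|t-1|(|s-1|+|t-1|),\qquad|\psi(s^2,t^2)|\le C(|s-1|+|t-1|).\tag{5.3}$$
Indeed, $\psi(s^2,1)-(1-s)=s(1-s)^2/(1+s^2)\ge0$. On $\{t\ge1/2\}$ the function $(s,t)\mapsto\psi(s^2,t^2)$ has bounded first and second derivatives. At $(1,1)$ it vanishes and its derivative in $t$ is $1$, which gives (5.3) in that region. For $t<1/2$, it suffices to note that $|\psi|\le1$ and $|\psi(s^2,t^2)-\psi(s^2,1)-(t-1)|\le3\le12(t-1)^2$.

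Take $s^2=p/p_0$ and $t^2=q/p_0$, and write $H=H(p)$ and $h=h(q,p_0)$. Then $P_0(1-s)=H/2$ and $P_0(1-s)^2\le H$, and the same holds for $t$ with $h^2$ in place of $H$. Let $\varphi=\psi(p^+,q^-)$. Since $P_0(t<1/2)\le4h^2$, (2.3) and (5.1) give $P_0|\varphi-\psi(p,q)|\le C(h^2+1/n)$. With (5.3), this yields
$$P_0\varphi\ge H/2-C(h\sqrt H+h^2+1/n),\qquad P_0\varphi^2\le C(H+h^2+1/n).$$

By monotonicity, $\psi(p,q)(X_i)\ge\varphi(X_i)$ except for at most $80VJ$ indices. With $D=nh^2+VJ\log n$, (5.2) now gives
$$\sum_i\psi(p,q)(X_i)\ge nH/2-C\sqrt{nHD}-CD,$$
and the result follows from Young's inequality. $\square$

### 5.2 Proof of Theorem 2 on the number of clusters

Both bounds are trivial if $M>n$. For $M\le n$, the second follows from the first and Theorem 1.

*Configurations.* A configuration $\omega$ on $S\subset[n]=\{1,\dots,n\}$ is a partition of $S$ into blocks $B$, with a label $\tau_B\in\Theta$ for each block. Let $U_\nu^S$ give each partition the measure $\prod_B(|B|-1)!\,\nu(d\tau_B)$, and put
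$$\ell(\omega)=\prod_B\prod_{i\in B}f_{\tau_B}(Y_i),\qquad Z(S)=\int\ell\,dU_\nu^S.$$
The posterior law of $(\theta_i)$ is that of the labels under $\ell\,dU_\nu^{[n]}/Z([n])$ (Lo, 1984). In particular $K$ is at most the number of blocks. Keeping only configurations in which no block meets both $S$ and $S^c$ gives
$$Z([n])\ge Z(S)Z(S^c).\tag{5.4}$$
This inequality will cancel the likelihood of all troublesome observations, however large or small it is.

A configuration on $[n]$ is built from its restriction $\omega_S$ by inserting the other $N=n-|S|$ indices one at a time. Each joins a block with weight equal to its current size, or opens a block with weight $\nu(d\tau)$. The resulting kernel $U_\nu(d\omega\mid\omega_S)$ is increasing in $\nu$. If $K'$ is the number of blocks opened, then
$$\int z^{K'}U_\nu(d\omega\mid\omega_S)=\prod_{i=1}^N(|S|+z\alpha+i-1)\le N!\,(en)^{|S|+z\alpha}.\tag{5.5}$$

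*Lower bound on $Z(S^c)$.* We work on $\Omega$. Split $U(\tau_j)$ according to the values of $r_\theta$ and of $\{i:X_i\in D_\theta\}$. There are at most $n^{CV}$ classes. Let $U_j$ be one of largest $\nu$-mass, choose $\vartheta_j\in U_j$, and put $q'=\sum_jw_jf_{\vartheta_j}$ and $g=(q')^-$. Then $nh^2(q',p_0)\le CM$. For all $i$ with $X_i\notin D_{q'}$,
$$\sum_jw_j\inf_{\theta\in U_j}f_\theta(X_i)\ge g(X_i)p_0(X_i).\tag{5.6}$$

The function $\chi$ is bounded and Lipschitz, with $|\chi(v)|\le C|\sqrt v-1|$ and $|\chi(v)-2(\sqrt v-1)|\le C(\sqrt v-1)^2$. By (5.1), each of $-P_0\chi(g)$, $P_0\chi(g)^2$ and $P_0(g<1/4)$ is thus at most $CM/n$. By (5.2),
$$\sum_i\chi(g(X_i))\ge-CM,\qquad\#\{i:g(X_i)<1/4\}\le CM.\tag{5.7}$$
Let $O$ consist of the indices with $Y_i\ne X_i$, $X_i\in D_{q'}$ or $g(X_i)<1/4$. Under [A2], add the indices excepted there. Then $|O|\le CM$.

Let $S\supset O$. Assign each index of $S^c$ to one of the classes $1,\dots,k$, make each nonempty class $j$ a block, and restrict its label to $U_j$. If the class sizes are $N_j$, then $\prod_jN_j!\ge N!\prod_jw_j^{N_j}$, since multinomial probabilities are at most one. A partition arises from at most $k!$ assignments. Summing over assignments and using (5.6) and (5.7), we obtain
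$$\begin{aligned}Z(S^c)&\ge N!\,n^{-2k}\prod_j\min\{1,\nu(U_j)\}\prod_{i\notin S}g(X_i)p_0(X_i)\\&\ge N!\,e^{-CM}4^{-|S|}\prod_{i\notin S}p_0(X_i).\end{aligned}\tag{5.8}$$

*Upper bound under [A1].* Given a configuration $\omega$ on $[n]$, let $S$ consist of $O$ and, for each block $B$ meeting $O$, the indices $i\in B$ with $X_i\in D_{\tau_B}$. Then $|S|\le41V|O|$, the restriction $\omega_S$ has at most $|O|$ blocks, and $K\le|O|+K'$. Here $K'$ counts the blocks that miss $S$, which are those that miss $O$. For $i\notin S$ lying in the block $B$, put
$$t_i=\begin{cases}r_{\tau_B}(X_i)+n^{-2}&\text{if }B\text{ meets }S,\\ f_{\tau_B}(X_i)/p_0(X_i)&\text{otherwise.}\end{cases}$$
The choice of $S$ ensures that $f_{\tau_B}(Y_i)\le t_i\,p_0(X_i)$. For any $S$ and $\omega_S$, define
$$T(S,\omega_S)=\int z^{K'}\prod_{i\notin S}t_i\ U_{\bar\nu}(d\omega\mid\omega_S).$$
We sum over the possible sets $S$ and integrate over $\omega_S$. This produces a factor $Z(S)$, which cancels by (5.4). With (5.8), we get
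$$\mathbb E_\nu[z^{K'}\mid Y]\le\sum_Se^{CM}4^{|S|}\sup_{\omega_S}\frac{T(S,\omega_S)}{N!}.\tag{5.9}$$
The sum is over $S\supset O$ with $|S|\le41V|O|$, and the supremum is over configurations with at most $|O|$ blocks.

The labels of $\omega_S$ may have been steered by the adversary. However, $T$ depends on $\omega_S$ only through the pairs $(|B|,r_{\tau_B})$. Fix $l\in\{0,\dots,n\}$, and consider all $\bar\nu$ in the list, integers $1\le z\le3n$, sets $S$ with $|S|\le41Vl$ and lists of at most $l$ such pairs. They define at most $\exp\{C(Vl+R)\log n\}$ fixed functions $T$ of $X$. By Fubini's theorem and (5.5), each has expectation at most $(1+n^{-2})^nN!\,(en)^{|S|+zR}$. By Markov's inequality and a union bound, with probability at least $1-n^{-2}$ they all satisfy, for every $l$,
$$T\le N!\exp\{C(Vl+zR)\log n\}.$$

Take $l=|O|$ and $z=\lceil eM/R\rceil$. Then (5.9) gives $\log\mathbb E_\nu[z^{K'}\mid Y]\le CVM\log n$. Jensen's inequality yields the first bound in (2.2).

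*Upper bound under [A2].* For a block $B$ that misses $O$, Lemma 1 gives
$$\int\prod_{i\in B}\frac{f_\theta(X_i)}{p_0(X_i)}\,\nu(d\theta)\le\alpha n^{40V(A+2)}\sum_{r\in\mathcal G}\prod_{i\in B}(r(X_i)+n^{-2})\le\frac1{|\mathcal G|}\sum_{r\in\mathcal G}\prod_{i\in B}(r(X_i)+n^{-2}).$$
The preceding argument therefore applies with $\bar\nu$ replaced by the uniform probability on $\mathcal G$, and with $t_i=r(X_i)+n^{-2}$ in a new block labelled $r$. $\square$

### 5.3 Proof of Theorem 3 on univariate Gaussian mixtures

Constants may depend on $a$ and $r$, and we may assume that $n$ is large. We use the following lemma, proved in the Appendix.

**Lemma 2.** *For nonnegative integers with $i+j\le r$, the density proportional to $x^i(1-x)^j$ on $[0,1]$ is within $C/n$ in $\mathbb L_1$ of a mixture of at most $C(\log n)^4$ Gaussian densities with $\mu\in[-1,2]$ and $\sigma\in[n^{-2},1]$.*

Fix $k$ and $q\in\mathcal S_{k,r}$ attaining the infimum for $m=0$ up to a factor $2$. Let $Q$ be the distribution with density $q$, and put $h=h(q,p_0)$ and $M_0=nh^2+m+k\log n$.

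Cut the intervals of $q$ at the real parts of the roots of its nonzero polynomials. This gives at most $k(r+1)$ pieces $I$ of positive mass. On a piece, $q$ is a product of factors of the form $l$ or $l^2+b^2$, with $l$ affine and nonnegative. After rescaling $I$ to $[0,1]$, it is therefore a nonnegative combination of the functions $x^i(1-x)^j$, $i+j\le r$. In particular,
$$q\le CQ(I)/|I|\quad\text{on }I.\tag{5.10}$$

*A mixture of small cost.* Divide each piece into three intervals of equal $Q$-mass. Call the piece anchored if both outer intervals contain a coordinate of $Y$. By Chernoff's bound, with probability at least $1-n^{-2}$, every union $D$ of outer intervals satisfies
$$nP_0(D)\le2\#\{i:X_i\in D\}+Ck\log n.$$
Apply this to the union $D$ of the outer intervals that contain no $Y_i$. It contains at most $m$ of the $X_i$. The unanchored pieces thus have total mass at most $3Q(D)\le6P_0(D)+6h^2\le CM_0/n$. If this mass exceeds $1/2$, the theorem is trivial. Otherwise remove these pieces, renormalize, and apply Lemma 2 to the others. We obtain a mixture $\tilde q$ of at most $Ck(\log n)^4$ Gaussian densities with $h^2(\tilde q,p_0)\le CM_0/n$.

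By (5.10), an anchored piece contains observations $y<y'$ with $c|I|\le y'-y\le|I|$. Let $\tau=(\mu,\sigma)$ be a component attached to this piece. The square with centre $\tau$ and side $c\sigma/\sqrt n$ lies in $U(\tau)$ and in the support of $G_{y,y'}$. Hence $\hat\nu(U(\tau))\ge n^{-C}$, and $c_{\hat\nu}(\tilde q)\le Ck(\log n)^5$.

*Verification of [A2].* Let $\rho_i$ be the distance from $Y_i$ to the nearest observation with a different value. For $\theta$ in the support of $G_{y,y'}$,
$$f_\theta(x)\le\frac1{\max(\sigma,|x-\mu|)}\le\frac{n^5}{\max(|x-y|,|x-y'|)}.$$
Thus $f_\theta(Y_i)\le n^5/\rho_i$ on the support of $\hat\nu$. Let $\mathcal A$ be the set of points $x$ that lie in a piece $I$, at distance at least $n^{-5}|I|$ from its endpoints, and satisfy
$$q(x)/4\le p_0(x)\le4q(x),\qquad q(x)|I|\ge n^{-2}.$$
Then $P_0(\mathcal A^c)\le C(h^2+k/n)$. By Chernoff's bound and (5.10), the following two facts hold with probability at least $1-Cn^{-2}$. At most $C(nh^2+k\log n)$ of the $X_i$ lie outside $\mathcal A$. Any two $X_i$ in the same set $\mathcal A\cap I$ are more than $2n^{-5}|I|$ apart.

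Call $i$ good if $Y_i=X_i\in\mathcal A$. There are at most $CM_0$ other indices, and each can cause $\rho_i<n^{-5}|I|$ for at most one good $i$, where $I$ is the piece containing $X_i$. So for all but $CM_0$ indices,
$$f_\theta(X_i)\le n^{10}/|I|\le4n^{12}p_0(X_i)\le n^{13}p_0(X_i).$$
As $V=3$, [A2] holds with $A=13$ and with $m$ replaced by $CM_0$, provided that $a\ge a_0=40V(A+3)$. Theorem 2 is uniform in the comparison mixture, so we may apply it to $\tilde q$, with $R=1$. This completes the proof. $\square$

### 5.4 Proof of Theorem 4 on a fixed proportion of outliers

All bounds below are uniform in $\gamma\in\Gamma$ and $Y\in\mathcal Y_{\varepsilon n}$, and constants may depend on $d$ and $\Gamma$. Call an atom of $F$ heavy if its weight is at least $(\log n)^2/n$, and wide if $\operatorname{tr}\Sigma^{-1}\le(\log n)^3$. Write $p_F=p_1+p_2+p_3$, where $p_1$ comes from the heavy atoms, $p_2$ from the other wide atoms and $p_3$ from the rest.

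The posterior mean of $\Delta=\sum_i(p_3/p_F)(Y_i)$ is the expected number of indices whose atom is neither heavy nor wide. Given the partition, $\Sigma_B^{-1}$ is Wishart with $\kappa+|B|$ degrees of freedom and scale matrix at most $\Psi^{-1}$. Its expected trace is at most $C|B|$. A block with $|B|\le4(\log n)^2$ therefore fails to be wide with probability at most $C/\log n$. The weight of a larger block is $\mathrm{Beta}(|B|,n+\alpha-|B|)$, and by Chebyshev's inequality it fails to be heavy with probability at most $C/|B|$. Hence $\mathbb E_{\nu_\gamma}[\Delta\mid Y]=o(n)$.

Fix $\delta\in(0,1)$ and a ball $\mathcal B$ with $P_0(\mathcal B^c)\le\delta$. Let $\phi$ be the standard Gaussian density. Wide kernels are Lipschitz with constant $(\log n)^C$. By Carathéodory's theorem, there is a combination $p_2'$ of at most $(\log n)^C$ wide kernels that has the same mass as $p_2$ and agrees with it on a grid in $\mathcal B$ whose mesh is a negative power of $\log n$. For a fine enough grid and large $n$, $|p_2-p_2'|\le\delta\phi$ on $\mathcal B$. Then
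$$\tilde p=(p_1+p_2'+\delta\phi)/(1+\delta)$$
is a $J$-term combination with $J=o(n/\log n)$. On $\mathcal B$ we have $p_1+p_2\le(1+\delta)\tilde p$ and $\tilde p\le p_F+2\delta\phi$. The second inequality and the Cauchy–Schwarz inequality give $H(\tilde p)\ge h^2(p_F,p_0)-5\sqrt\delta$.

Finite Gaussian mixtures are dense in the set of densities, so we can fix one, $q$, with $h(q,p_0)\le\delta$. Its cost is $O(\log n)$. Draw $q_\vartheta$ as in the proof of Theorem 1. By monotonicity and (2.3),
$$\sum_i\psi(p_F,q_\vartheta)(Y_i)\ge\sum_i\psi(\tilde p,q_\vartheta)(X_i)-2\varepsilon n-2\#\{i:X_i\notin\mathcal B\}-2\delta n-2\Delta.$$
By the Borel–Cantelli lemma, the conclusion of Proposition 2 holds almost surely for all large $n$. Apply it with $\eta=\delta$, take posterior expectations, and use (2.5) and the law of large numbers. This gives
$$(1-\delta)\big(\mathcal L(\nu_\gamma,Y)-5\sqrt\delta\big)\le4\varepsilon+C\delta+o(1).$$
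Letting $\delta\to0$ along a sequence proves the theorem. $\square$

## A Additional proofs

### A.1 Proof of Lemma 2

Let $L^2=40\log n$, and let $g_u$ be the $\mathrm N(u,u^2/L^2)$ density. For $u\in[1/n,2]$ and large $n$, we have $g_u(x)\le n^{-3}$ unless $|x/u-1|<1/2$, that is, unless $x>0$ and $u\in(2x/3,2x)$. By scaling, for $x>0$,
$$\int_{2x/3}^{2x}u^ig_u(x)\,du=c_ix^i,\qquad c_i=\int_{1/2}^{3/2}w^{-i-1}L\phi(L(w-1))\,dw\to1.$$
So $\Phi_i=c_i^{-1}\int_{1/n}^2u^ig_u\,du$ satisfies
$$\Phi_i(x)\le x^i1_{\{x>0\}}+Cn^{-3}\ \text{ on }\mathbb R,\qquad\Phi_i(x)\ge x^i-Cn^{-3}\ \text{ on }[2/n,1].\tag{A.1}$$

We discretize by matching moments, as in Ghosal and van der Vaart (2001). Cut $[1/n,2]$ into $O(\log n)$ intervals, each contained in some $[u_0,2u_0]$. On such an interval, $g_u(x)\le n^{-3}$ if $|x|>4u_0$. If $|x|\le4u_0$, the exponent in $g_u(x)$ is $O(\log n)$. By Taylor's formula, $u\mapsto g_u(x)$ is then within $n^{-3}$ of a polynomial in $1/u$ of degree $O(\log n)$. By Carathéodory's theorem, the measure $u^i\,du$ on the interval can be replaced by a positive measure with $O(\log n)$ atoms that gives all polynomials of this degree the same integrals. We obtain a positive combination $\tilde\Phi_i$ of $O((\log n)^2)$ functions $g_u$ that still satisfies (A.1).

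A product of two Gaussian densities is a multiple of a Gaussian density. Hence $\tilde\Phi_i(x)\tilde\Phi_j(1-x)$ is a positive combination of $O((\log n)^4)$ Gaussian densities with $\mu\in[-1,2]$ and $1/(2nL)\le\sigma\le2/L$. By (A.1), it is within $C/n$ of $x^i(1-x)^j1_{[0,1]}(x)$ in $\mathbb L_1([-3,4])$. Each component has at most a fraction $1/n$ of its mass outside $[-3,4]$. Normalizing gives the result. $\square$

### A.2 Proof of Proposition 3

The affinity $\rho(\theta)=\int_0^1\sqrt{f_\theta}$ is continuous, is smaller than $1$, and tends to $0$ as $\theta$ leaves compact subsets of $\mathbb R\times(0,\infty)$. So $\rho^*=\sup\rho<1$. Choose a compact set $\mathcal C$ outside which $\rho\le(1-\rho^*)/(2n)$. Since $\nu$ is finite, $\nu(s\mathcal C)\to0$ as $s\to0$.

For $\theta,\theta'\in s\mathcal C$ and $x\in[0,s]$, the ratio $f_{\theta'}(x)/f_\theta(x)$ is bounded uniformly in $s$. Consider the configurations of Section 5.2 in which two given blocks have labels in $s\mathcal C$. Integrating out the second label and merging the two blocks shows that their posterior probability is $O(\nu(s\mathcal C))$. There are finitely many partitions. So, with posterior probability tending to one, at most one occupied atom lies in $s\mathcal C$.

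The unoccupied atoms give $[0,s]$ an expected mass at most $n^{-1}\int\!\int_0^sf_\theta(x)\,dx\,\nu(d\theta)$, which tends to $0$. By subadditivity of the square root, the posterior mean of $\int\sqrt{p_Fp_0}$ is at most $\rho^*+(1-\rho^*)/2+o(1)$, uniformly in $X\in[0,s]^n$. The claim follows with $c=1-\rho^*$. $\square$
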